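# Exact Liquid-Gas Coexistence and Minimal Spin Twist in Ground State Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature liquid-gas transition of Rabi-coupled binary bosons, which Gu and Cui predicted from a Bogoliubov equation of state with "spin twist". For bosons on a line with zero-range interactions, we prove that the transition occurs in the exact many-body ground state. At fixed weak coupling and in the thermodynamic limit, the density jumps from a gas of nonzero density to a liquid. We also solve the weak-coupling phase diagram. Coexistence requires a twist above a sharp threshold, and then occupies a single interaction window with explicit boundaries. The threshold and the window are rigorous asymptotic results in one dimension, and are derived at Bogoliubov order in three dimensions.

*Introduction.* Quantum fluctuations can bind a dilute Bose mixture into a liquid [1–3]. In its simplest form this liquid coexists only with the vacuum. Gu and Cui [4] proposed a way to make it coexist with a gas at zero temperature. A Rabi drive and the interactions are tuned to prefer different spin polarizations, and this mismatch, or spin twist, makes the low-density gas repulsive. Related coexistence has been found in imbalanced mixtures [5] and, by quantum Monte Carlo, at finite temperature [6]. The fluctuation energy of Rabi-coupled mixtures has been calculated [7–9] and measured [9], and the nonlinearity caused by a density-dependent polarization has been observed [10].

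The prediction of Ref. [4] leaves two questions open. The first is how much twist is needed. The phase boundaries were located numerically for chosen parameters, and the case of zero twist was checked separately. The second is whether the transition survives beyond the approximation. A van der Waals loop in an approximate equation of state does not settle this, because arbitrarily small corrections can turn a density jump into a steep crossover. The classic rigorous methods do not apply either, since they need interactions of infinite range [11] or lattice phases close to a classical limit [12].

In this work we answer both questions in one dimension, where contact couplings define a Hamiltonian without any regularization. We prove that the exact pressure has a kink, and we determine the limiting densities on its two sides. The proof assumes neither condensation nor a spectral gap. It concerns infinite systems, unlike the thermal soliton transition of finitely many attractive bosons [13]. We also answer the first question in three dimensions, at the level of approximation used in Ref. [4].

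*Model.* We consider the Hamiltonian of Ref. [4] in dimension $d=1$ or $3$ ($\hbar=1$):

$$
H=\int d^dx\Big[\psi^\dagger\Big(-\frac{\nabla^2}{2m}-\Omega\sigma_x-\delta\sigma_z\Big)\psi+\frac12\sum_{\sigma\sigma'}g_{\sigma\sigma'}\psi_\sigma^\dagger\psi_{\sigma'}^\dagger\psi_{\sigma'}\psi_\sigma\Big].\tag{1}
$$

With $\sigma=\pm1$, the couplings can be written as $g_{\sigma\sigma'}=g_0(\sigma-\beta)(\sigma'-\beta)+g_s$, where

$$
g_0=\frac{g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow}}4,\qquad
\beta=\frac{g_{\downarrow\downarrow}-g_{\uparrow\uparrow}}{4g_0},\qquad
g_s=\frac{g_{\uparrow\uparrow}g_{\downarrow\downarrow}-g_{\uparrow\downarrow}^2}{4g_0}.
$$

The interactions prefer polarization $\beta$, and the drive prefers $\gamma=\delta/\sqrt{\Omega^2+\delta^2}$.

We choose units with $2m=2\sqrt{\Omega^2+\delta^2}=1$ and measure energies from the lower dressed level. Let $\psi=(a,b)$ be the fields of the lower and upper dressed states. Then Eq. (1) is exactly

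$$
H=\int d^dx\Big[\nabla\psi^\dagger\!\cdot\!\nabla\psi+b^\dagger b+\frac\lambda2:\!(\psi^\dagger M\psi)^2\!:+\frac{\kappa\lambda^2}2:\!(\psi^\dagger\psi)^2\!:\Big],\qquad
M=\begin{pmatrix}t\sqrt\lambda&1\\1&M_{bb}\end{pmatrix},\tag{2}
$$

with $M_{bb}=-(\gamma+\beta)/\sqrt{1-\gamma^2}$ and

$$
\lambda=(1-\gamma^2)g_0,\qquad t=\frac{\gamma-\beta}{\sqrt{(1-\gamma^2)\lambda}},\qquad \kappa=\frac{g_s}{\lambda^2}.\tag{3}
$$

Here $\lambda$ is the coupling strength, $t$ is the twist, and $\kappa$ is the distance from mean-field collapse. We take $\lambda$ small at fixed $t$, $\kappa$ and $|\gamma|<1$, so that $g_{\uparrow\downarrow}<0$. In $d=1$ we take $\kappa>0$. We use the scaled density $\rho=\lambda n$.

*Equation of state.* Replacing $a$ by $\sqrt n$ turns $\sqrt\lambda\,\psi^\dagger M\psi$ into $t\rho+\sqrt\rho\,(b+b^\dagger)$, up to terms of order $\sqrt\lambda$. The remaining Hamiltonian is quadratic in $b$. Its ground state energy density is

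$$
f(\rho)=\frac{\kappa\rho^2}2+\frac{t^2\rho^2}{2(1+2\rho)}+\frac12\int_k\Big[\sqrt{A(A+2\rho)}-A-\rho+\delta_{d,3}\frac{\rho^2}{2k^2}\Big],\tag{4}
$$

where $A=1+k^2$ and $\int_k=\int d^dk/(2\pi)^d$. The last term in the bracket is the usual renormalization of the three-dimensional couplings. The phonon branch does not contribute at this order.

The second term of Eq. (4) is the saturating mean-field repulsion of Refs. [4,10]. The integral is the Lee-Huang-Yang (LHY) energy of Refs. [7–9]. In $d=1$ the first two terms are convex, so any transition must come from quantum fluctuations.

*Minimal twist and ground state phase diagram.* Coexistence corresponds to a straight segment $[\rho_G,\rho_L]$ of the convex hull of $f$. To classify these segments, write $f''=\kappa+G$ with

$$
G(\rho)=\frac{t^2}{(1+2\rho)^3}+\frac12\int_k\Big[\frac{\delta_{d,3}}{k^2}-\frac{A^{1/2}}{(A+2\rho)^{3/2}}\Big].
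$$

Differentiating once more gives

$$
(1+2\rho)^4G'(\rho)=6\,[t_c^2(\rho)-t^2],\qquad
t_c^2(\rho)=\frac{(1+2\rho)^4}4\int_k\frac{A^{1/2}}{(A+2\rho)^{5/2}}.\tag{5}
$$

Since $A\ge1$, the ratio $(1+2\rho)/(A+2\rho)$ is nondecreasing in $\rho$. Hence $t_c^2(\rho)$ increases strictly to infinity from

$$
t_*^2=\frac14\int_k\frac1{A^2}=\begin{cases}1/16,&d=1,\\[2pt] 1/(32\pi),&d=3.\end{cases}\tag{6}
$$

It follows that $f''<0$ on at most one interval. Any straight segment must contain that whole interval, so there is at most one segment, and $f$ lies strictly above its interior.

For $t^2\le t_*^2$, $G$ is increasing. A concave interval can then only start at $\rho=0$, and a liquid can coexist only with the vacuum.

For $t^2>t_*^2$, $G$ has a single minimum, at the density $\rho_c$ where $t_c^2(\rho_c)=t^2$. Define

$$
\kappa_c=-G(\rho_c),\qquad \kappa_0=-\min_{\rho>0}F(\rho),\qquad
F(\rho)=\frac{2f}{\rho^2}-\kappa=2\int_0^1(1-s)\,G(s\rho)\,ds.\tag{7}
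$$

The function $F$ is an average of $G$, and it initially decreases. At large $\rho$ it tends to $+\infty$ in $d=3$ and to zero from below in $d=1$. Its minimum is therefore attained, with $-G(0)<\kappa_0<\kappa_c$, and $\kappa_0>0$ in $d=1$. There are three cases.

* For $\kappa\ge\kappa_c$, $f$ is strictly convex and there is no segment.
* For $\kappa\le\kappa_0$, $f\le0$ at some positive density. The segment starts at $\rho_G=0$ and describes a self-bound liquid.
* For $\kappa_0<\kappa<\kappa_c$, there is a segment, and $f>0$ at all positive densities. A segment starting at the origin would have slope at most $f'(0)=0$, which would force $f(\rho_L)\le0$. Hence $\rho_G>0$.

Thus $f$ gives coexistence of two nonzero densities if and only if

$$
t^2>t_*^2\quad\text{and}\quad\kappa_0(t)<\kappa<\kappa_c(t).\tag{8}
$$

The threshold is where the mean-field three-body attraction [10] cancels the LHY three-body repulsion [9]. The window opens at $\kappa=3/16$ in $d=1$ and at $\kappa=-5/(32\pi)$ in $d=3$.

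In three dimensions $\lambda=4(1-\gamma^2)^{3/4}\eta^{1/2}$, where $\eta=m^3\Omega g_0^2$ is the parameter of Ref. [4]. To leading order, the twist must therefore satisfy

$$
(\gamma-\beta)^2>\frac{(1-\beta^2)^{7/4}}{8\pi}\sqrt\eta .\tag{9}
$$

For the $^{39}$K parameters $\beta=0.141$, $\eta=0.0157$ used there, this means $|\gamma-\beta|\gtrsim0.07$.

*Exact liquid-gas coexistence.* We now set $d=1$ and drop the Bogoliubov approximation. Let $K=H-\lambda\mu N$ on an interval of integer length $L$ with free (Neumann) ends. Let $E(L)$ be its lowest energy over all $N$. The exact pressure is $P(\mu)=-\lim_{L\to\infty}E(L)/L$, and the density is $P'(\mu)/\lambda$.

**Theorem.** *Fix $t$, $\kappa>0$ and $|\gamma|<1$.*

*(a) As $\lambda\to0$, $P(\mu)\to P_0(\mu)=\max_{\rho\ge0}[\mu\rho-f(\rho)]$, uniformly for bounded $\mu$.*

*Suppose also that the convex hull of $f$ has a straight segment $[\rho_G,\rho_L]$, with slope $\mu_*$.*

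*(b) Take any $[\rho_1,\rho_2]\subset(\rho_G,\rho_L)$ and any $E_b>0$. There are $\lambda_0>0$ and $L_0$ such that, for $\lambda<\lambda_0$, $L\ge L_0$ and $|\mu-\mu_*|\le1$, every $N$-particle state with $\lambda N/L\in[\rho_1,\rho_2]$ has $\langle K\rangle\ge E(L)+E_b$.*

*(c) For every sufficiently small $\lambda>0$, $P$ is not differentiable at some $\mu_c(\lambda)$. As $\lambda\to0$,*

$$
\mu_c\to\mu_*,\qquad P'(\mu_c-0)\to\rho_G,\qquad P'(\mu_c+0)\to\rho_L .
$$

In (c) the thermodynamic limit is taken first, so the jump is exact at nonzero coupling. Throughout the window (8), a gas of density $\simeq\rho_G/\lambda>0$ coexists with a liquid of density $\simeq\rho_L/\lambda$. Conversely, by (a), any jump of $P'$ at bounded $\mu$ that survives as $\lambda\to0$ must lie in a straight segment of the hull. Condition (8) is therefore necessary and sufficient for coexistence of two distinct nonzero scaled densities in this limit.

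The proof, given in the Supplementary Materials, rests on three estimates.

1. As $\lambda\to0$, a cell of fixed length $\ell$ has energy $\ell f(\rho)+O(1)$. This involves the nonconvex function $f$ itself, because the cell is too short to phase separate.
2. Free ends can lower the energy by at most a constant: $E(L)\ge-PL-C_0$, with the *exact* pressure $P$ and with $C_0$ independent of $L$ and $\lambda$. We show this by joining a ground state to its mirror image.
3. In any state of intermediate mean density, a bisection search finds a cell of intermediate density. Its energy cost is $O(\lambda)$, independent of $L$.

Cutting out this cell leaves two intervals, which together can gain at most $2C_0$. The cell itself costs an amount proportional to $\ell$, so for large $\ell$ the state cannot be a ground state. The unknown higher-order corrections to the bulk energy are contained in $P$ and cancel in this comparison.

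*Summary.* We have proved that spin twist produces liquid-gas coexistence in the exact ground state of one-dimensional bosons with contact interactions. We have also found the minimal twist and the coexistence window at weak coupling. In a shallow trap, within the local density approximation, the kink gives the discontinuous profile proposed in Ref. [4].

Our results have three limits. The proof gives no numerical value for $\lambda_0$. It is not uniform as $\kappa\to\kappa_c$, so it does not determine critical exponents. In three dimensions, Eqs. (4)–(9) remain results of Bogoliubov theory.

---

# Supplementary Materials

Here we prove the Theorem. We use several standard tools: Neumann cell decomposition [14], recursive halving of intervals [15], the Fock space of excitations [16], Gaussian channels [17], and the IMS localization formula [18].

Throughout, $d=1$, $\lambda\le1$, and $|\mu|\le\bar\mu$ for a fixed $\bar\mu$. Constants $c,C>0$ depend only on $t,\kappa,\gamma,\bar\mu$. Constants $C_\ell$ may also depend on $\ell$.

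For an interval $I$, let $T_I$, $N_I$ and $N_{b,I}$ be the kinetic energy, the particle number and the number of $b$ particles in $I$. Then

$$
H_I=T_I+N_{b,I}+V_I,\qquad V_I=\lambda\sum_{i<j}\delta(x_i-x_j)\,(M_iM_j+\kappa\lambda),
$$

and $K_I=H_I-\lambda\mu N_I$. These are quadratic forms on symmetric $H^1$ wave functions, with no boundary condition. For a state on a larger interval, they are evaluated with the particles outside $I$ held fixed. The interaction has zero range, so every partition into intervals gives

$$
\langle K\rangle=\sum_j\langle K_{I_j}\rangle,\qquad \langle K_{I_j}\rangle\ge E(|I_j|).\tag{S1}
$$

## I. Energy of a finite cell

In this section $I=[0,\ell]$ contains $N$ particles. The Neumann modes are $u_0=\ell^{-1/2}$ and $u_p=\sqrt{2/\ell}\cos k_px$, with $k_p=\pi p/\ell$.

### A. Short-distance modes

**Lemma 1.** *Let $M$ be any Hermitian $2\times2$ matrix, and put $Z[v]=\sum_jv(x_j)M_j$ for real $v$. If $\int_Iv=0$, then*

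$$
\|Z[v]\Psi\|^2\le4\|M\|^2N\ell^{-1}\|v\|_2^2\,\langle1+\ell^2T\rangle.\tag{S2}
$$

*Moreover, for every integer $\Lambda\ge0$,*

$$
\sum_{i<j}\delta(x_i-x_j)M_iM_j=\frac12\sum_{p=0}^\Lambda\Big(Z[u_p]^2-\sum_ju_p(x_j)^2M_j^2\Big)+W_\Lambda,\qquad
|\langle W_\Lambda\rangle|\le\frac{2\|M\|^2N\ell}{\sqrt{\Lambda+1}}\langle T+\ell^{-2}\rangle.\tag{S3}
$$

*Proof.* Take $\|M\|=1$. Let $\Pi$ project onto functions constant in $x$, and let $Q=1-\Pi$. Since $\sup|Qu|^2\le\ell\|u'\|_2^2$,

$$
\Big\|\sum_jv(x_j)M_jQ_j\Psi\Big\|^2\le N\ell\,\|v\|_2^2\langle T\rangle .
$$

The operator $O=vM\Pi$ satisfies $O=QO$ and $\|O\|^2\le\|v\|_2^2/\ell$. For $j\ne k$ we therefore have $\langle O_j\Psi,O_k\Psi\rangle=\langle O_jQ_k\Psi,O_kQ_j\Psi\rangle$. Using $\sum_j\|Q_j\Psi\|^2\le\ell^2\langle T\rangle$, we get

$$
\Big\|\sum_jO_j\Psi\Big\|^2\le N\ell^{-1}\|v\|_2^2\langle1+\ell^2T\rangle .
$$

These two bounds give (S2).

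Next, $\delta(x-y)-\sum_{p\le\Lambda}u_p(x)u_p(y)=\partial_xv_x(y)$, where

$$
v_x(y)=\sum_{p>\Lambda}\sqrt{2/\ell}\;\frac{\sin k_px}{k_p}\,u_p(y).
$$

This function vanishes at $x=0$ and $x=\ell$. As a function of $y$ it has zero integral, and $\|v_x\|_2^2\le\ell/(\Lambda+1)$. Integration by parts gives

$$
\langle W_\Lambda\rangle=-\sum_i\mathrm{Re}\,\Big\langle\partial_i\Psi,\;M_i\sum_{j\ne i}v_{x_i}(x_j)M_j\Psi\Big\rangle .
$$

Apply the Cauchy–Schwarz inequality, and then (S2) to the other particles at fixed $x_i$. The result is $|\langle W_\Lambda\rangle|\le2N(\Lambda+1)^{-1/2}\langle T\rangle^{1/2}\langle1+\ell^2T\rangle^{1/2}$, which implies (S3). ∎

### B. Stability

**Lemma 2.** *For $\ell\ge1/2$,*

$$
K_I\ge c\,(T+N_b+\lambda^2N^2/\ell)-C\ell.\tag{S4}
$$

*Proof.* Use (S3) with $\Lambda=0$, once for $M$ and once for the unit matrix. If $\lambda N\ell\le s_0$ for a small constant $s_0$, the kinetic errors total at most $T/2$. Then, for any $\ell>0$,

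$$
\frac T2+V\ge\frac{\kappa\lambda^2N^2}{2\ell}-\frac{C\lambda N}\ell\ge\frac{\kappa\lambda^2N^2}{4\ell}-\frac{C_1}\ell.\tag{S5}
$$

Choose $\ell_*\le1/2$ with $\ell_*^2\le\kappa s_0^2/(48C_1)$. We claim that for all $N$ and all $\ell\le\ell_*$,

$$
\frac T2+V\ge\frac\kappa8\Big(2-\frac\ell{\ell_*}\Big)\frac{\lambda^2N^2}\ell-\frac{C_1}\ell.\tag{S6}
$$

For $\lambda N\ell\le s_0$ this follows from (S5). Otherwise, halve the interval and suppose that (S6) holds in both halves. Since $2(N_1^2+N_2^2)\ge N^2$, their sum exceeds the right side of (S6) by at least

$$
\frac{\kappa\lambda^2N^2}{16\ell_*}-\frac{3C_1}\ell\ge\frac{\kappa s_0^2}{16\ell_*^2\,\ell}-\frac{3C_1}\ell\ge0 .
$$

Finitely many halvings reach $\lambda N\ell\le s_0$, so (S6) follows by induction.

For $\ell\ge1/2$, divide $I$ into equal cells of length between $\ell_*/2$ and $\ell_*$, and sum (S6). Finally, use $\bar\mu\lambda N\le\kappa\lambda^2N^2/(16\ell)+C\ell$. ∎

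By (S4), ground states exist and have $\lambda N/L\le C$. The vacuum gives $E(L)\le0$, and (S1) shows that $E$ is superadditive. The pressure therefore exists, and

$$
P\ge0,\qquad E(L)\le-PL.\tag{S7}
$$

### C. Weak-coupling limit

**Lemma 3.** *Fix $\ell\ge1$. If $\lambda\to0$ and $\lambda N/\ell\to\rho$, then the lowest $N$-particle energy of $H_I$ tends to $\ell f_\ell(\rho)$, where*

$$
f(\rho)-\frac\rho{2\ell}\le f_\ell(\rho)\le f(\rho).\tag{S8}
$$

*The convergence is uniform for bounded $\lambda N/\ell$.*

*Proof.* Put $A_p=1+k_p^2$ and $y_p=\sqrt{A_p(A_p+2\rho)}-A_p-\rho$, and define

$$
f_\ell=\frac{\kappa\rho^2}2+\frac{t^2\rho^2}{2(1+2\rho)}+\frac1{2\ell}\sum_{p\ge0}y_p .
$$

The $y_p$ increase to zero and $y_0\ge-\rho$. Comparing the sum with its integral gives (S8).

If $\rho=0$, the first inequality in (S5) and the pure condensate trial state give the limit zero. We may thus assume $N\to\infty$.

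Remove the particles in the constant $a$ mode. This embeds the $N$-particle space in the Fock space of all other modes, whose number operator we call $N_+$. There $T+N_b$ becomes

$$
\mathcal D=\sum_{p\ge1}k_p^2a_p^\dagger a_p+\sum_{p\ge0}A_pb_p^\dagger b_p .
$$

This operator has compact resolvent, and $N_+\le C_\ell\mathcal D$. The operator $a_0$ acts as $\sqrt{N-N_+}$. Hence, on every fixed vector $\Phi$ with finitely many excitations,

$$
\sqrt\lambda\,Z[u_p]\Phi\to X_p\Phi,\qquad X_p=\sqrt\rho\,(b_p+b_p^\dagger)+t\rho\sqrt\ell\,\delta_{p0}.\tag{S9}
$$

Along any sequence of states with bounded $\langle\mathcal D\rangle$, three further facts hold:

* $\lambda\langle\sum_ju_p(x_j)^2M_j^2\rangle\to\rho$, because $\langle N_+\rangle/N\to0$ and $(M^2)_{aa}\to1$.
* The $\kappa$ term of $V$ tends to $\kappa\rho^2\ell/2$, by (S3) for the unit matrix with $\Lambda=0$.
* $|\lambda\langle W_\Lambda\rangle|\le C'(\Lambda+1)^{-1/2}$, with $C'$ independent of $\Lambda$.

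The limiting operator with cutoff $\Lambda$ is thus

$$
H_\Lambda=\mathcal D+\frac12\sum_{p\le\Lambda}(X_p^2-\rho)+\frac{\kappa\rho^2\ell}2 .
$$

It is a sum of independent displaced oscillators. Its ground state energy is $\ell f_\ell$ with the sum restricted to $p\le\Lambda$.

For the upper bound, take a fixed trial vector $\Phi$ with finitely many quanta in the modes $p\le\Lambda_0$. Higher modes have $\langle X_p^2-\rho\rangle=0$. Letting $\lambda\to0$ and then $\Lambda\to\infty$ gives the energy $\langle\Phi,H_{\Lambda_0}\Phi\rangle$. Now optimize over $\Phi$ and let $\Lambda_0\to\infty$.

For the lower bound, take ground states $\Psi_\lambda$. The upper bound and (S4) show that $\langle\mathcal D\rangle$ is bounded. Every subsequence therefore has a further subsequence that converges in norm to a unit vector $\Phi$, with $\liminf\langle\mathcal D\rangle\ge\langle\Phi,\mathcal D\Phi\rangle$. Testing against vectors with finitely many excitations and using (S9) gives

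$$
\liminf\,\lambda\|Z[u_p]\Psi_\lambda\|^2\ge\|X_p\Phi\|^2 .
$$

The limiting energy is then at least $\langle\Phi,H_\Lambda\Phi\rangle-C'(\Lambda+1)^{-1/2}$, and we let $\Lambda\to\infty$.

Uniformity follows because the limit holds along every sequence and $f_\ell$ is continuous. ∎

## II. Energy of a free end

**Lemma 4.** *There is a constant $C_0$, independent of $\lambda$, $\mu$ and the integer $L\ge0$, such that*

$$
-PL-C_0\le E(L)\le-PL.\tag{S10}
$$

*Proof.* Put $D(L)=-PL-E(L)$. Then $D\ge0$, $D(0)=0$ and $D(L)/L\to0$. We will prove the doubling estimate

$$
E(L)\le E(L-1)\quad\Longrightarrow\quad E(2L)\le2E(L)+C_0.\tag{S11}
$$

This implies the lemma, as follows. The maximum $D^*(L)=\max_{1\le L'\le L}D(L')$ is attained at some $L'$ with $D(L')\ge D(L'-1)$. Since $P\ge0$, this $L'$ satisfies the hypothesis of (S11). Therefore

$$
D^*(2L)-C_0\ge2\,[D^*(L)-C_0].
$$

If $D^*(L)$ ever exceeded $C_0$, it would grow linearly along $2^kL$. This contradicts $D(L)/L\to0$.

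It remains to prove (S11). Let $\Psi$ be a ground state on $[0,L]$ with fixed particle number, and set $U=[0,1]$ and $J=[0,1/2]$.

*Step 1: moments near the end.* The hypothesis of (S11), together with (S1) and (S4), gives the form inequality

$$
K-E(L)\ge K_U\ge c\,(T_U+N_{b,U}+\lambda^2N_U^2)-C.\tag{S12}
$$

Evaluating it in $\Psi$ shows that $\langle T_U+N_{b,U}+\lambda^2N_U^2\rangle\le C$.

Now let $\Theta=\lambda\sum_j\theta(x_j)$, where $\theta$ equals one on $J$ and falls linearly to zero at $x=1$. Because $\Psi$ is an eigenstate,

$$
\langle\Theta\Psi,(K-E(L))\Theta\Psi\rangle=\sum_j\|(\partial_j\Theta)\Psi\|^2\le4\lambda^2\langle N_U\rangle\le C .
$$

We have $\lambda N_J\le\Theta\le\lambda N_U$, and $\theta'=0$ on $J$. Evaluating (S12) in $\Theta\Psi$ therefore gives $\lambda^2\langle N_J^2(T_J+N_{b,J})\rangle\le C$. Combining the two bounds,

$$
\langle\mathcal R\rangle_\Psi\le C,\qquad \mathcal R=(1+\lambda N_J)(1+T_J+N_{b,J})+\lambda^2N_J^2.\tag{S13}
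$$

The same quantity bounds the energy in $J$ from above. Let $S_-=\sum_j|a\rangle\langle b|_j$ act on the particles in $J$. Then $S_-^\dagger S_-\le N_JN_{b,J}$ and $S_-S_-^\dagger\le N_J(N_{b,J}+1)$. Together with the form of $M$ in Eq. (2), this gives

$$
\lambda Z[u_0]^2\le C\big[\lambda^2N_J^2+\lambda N_J(N_{b,J}+1)\big].
$$

Equation (S3) with $\Lambda=0$, and Lemma 2, now yield

$$
-C\le K_J\le C\,\mathcal R.\tag{S14}
$$

*Step 2: joining the state to its mirror image.* Choose a smooth normalized function $\varphi\ge0$ supported in $J$. Put $\bar\varphi=\int\varphi$ and $a_\varphi=\int\varphi\,a$. Project this one mode onto coherent states:

$$
\Psi_z=|z\rangle\langle z|\Psi,\qquad a_\varphi\Psi_z=z\Psi_z,\qquad\int\frac{d^2z}\pi\,\|\Psi_z\|^2=1 .
$$

We will need the identity

$$
\int\frac{d^2z}\pi\,e^{s\bar z-\bar sz}|z\rangle\langle z|=e^{-|s|^2}e^{sa_\varphi^\dagger}e^{-\bar sa_\varphi}.
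$$

It shows that the mixture of the $\Psi_z$ equals $\Psi$ displaced by $a\to a+\zeta\varphi$, where $\zeta$ is a complex Gaussian variable with $\overline{|\zeta|^2}=1$.

Let $\chi(x)=\min(1,2x)$. Pass the normalized $\Psi_z$ through a loss channel with transmission amplitude $\chi(x)$. That is, keep a particle at $x$ with amplitude $\chi$, transfer it to an auxiliary space with amplitude $\sqrt{1-\chi^2}$, and trace out that space. Then displace $a$ by $(1-\chi)z/\bar\varphi$. Call the resulting density matrix $\Gamma_z$.

Before the displacement, the state is a mixture of $H^1$ wave functions that vanish whenever a particle is at $x=0$. Its product with its mirror image is therefore a mixture of $H^1$ wave functions on $[-L,L]$. The two displacements combine into the Lipschitz function $(1-\chi(|x|))z/\bar\varphi$, which preserves this regularity. All particle-number moments are finite.

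The product of $\Gamma_z$ with its own mirror image is thus an admissible trial state, and (S1) gives $E(2L)\le2\langle K\rangle_{\Gamma_z}$. Averaging over $z$ with weight $\|\Psi_z\|^2/\pi$, we obtain

$$
E(2L)\le2\langle K\rangle_\Gamma,\tag{S15}
$$

where $\Gamma$ is the averaged state.

*Step 3: cost of the junction.* Let $\hat e=(1,0)$, and define the one-body map

$$
\mathcal Su=\chi u+(1-\chi)\,\bar\varphi^{-1}\Big(\int\varphi\,u_a\Big)\hat e .
$$

Normal-ordered correlators in $\Gamma_z$ are those of $\chi\psi+(1-\chi)z\hat e/\bar\varphi$ in $\Psi_z$. There we may replace $z$ by $a_\varphi$, since annihilation operators commute. After averaging over $z$, the normal-ordered correlators in $\Gamma$ are those of

$$
\psi'=\mathcal S\psi+\zeta\,\mathcal S(\varphi\hat e)\tag{S16}
$$

in $\Psi$, averaged over $\zeta$. Outside $J$ we have $\psi'=\psi$, so the energy there is unchanged.

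Inside $J$, introduce the one-body forms $\nu(u)=\int_J|u|^2$ and $\tau(u)=\int_J(|u'|^2+|u_b|^2)$. On $J$,

$$
\Big|u_a-\bar\varphi^{-1}\!\int\varphi\,u_a\Big|\le\|u_a'\|_{L^2(J)} .
$$

It follows that

$$
\nu(\mathcal Su)\le C\nu(u),\qquad\tau(\mathcal Su)\le C\tau(u).\tag{S17}
$$

Both forms are also bounded by a constant on $\mathcal S(\varphi\hat e)$.

Normal ordering writes $\mathcal R$ as a positive combination of $1$, the one-body terms $\nu$ and $\tau$, and the two-body terms $:\!\nu\nu\!:$ and $:\!\nu\tau\!:$. Their expectations are squared norms of $\psi(x)\Psi$ or $\psi(x)\psi(y)\Psi$, taken with $\nu$ or $\tau$ in each variable. Apply (S16) and (S17) in each variable separately. For example,

$$
\langle:\!\nu\tau\!:\rangle_\Gamma\le C\,\langle:\!\nu\tau\!:+\,\nu+\tau+1\rangle_\Psi .
$$

Since $\lambda\le1$, this gives $\langle\mathcal R\rangle_\Gamma\le C\langle\mathcal R\rangle_\Psi\le C$. By (S14),

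$$
\langle K\rangle_\Gamma-E(L)=\langle K_J\rangle_\Gamma-\langle K_J\rangle_\Psi\le C .
$$

With (S15), this proves (S11). ∎

## III. Locating the interface

Fix an integer $\ell\ge4$ and let $L\ge8\ell$. Write $L=2^k\ell'$ with $\ell\le\ell'<2\ell$. The blocks of level $m$ are the consecutive intervals of length $2^m\ell'$.

For a block $B$, let $\theta_B$ be its indicator function, smoothed at each interior endpoint by the ramp $\sin^2[\pi(x+1)/4]$, $|x|\le1$, or its reflection. Then $\int\theta_B=|B|$ and $|\theta_B'|^2\le C\theta_B$. Define the block density

$$
r_B=\frac\lambda{|B|}\sum_j\theta_B(x_j).
$$

It is the mean of the densities of the two halves of $B$, and it satisfies

$$
|\nabla r_B|^2\le C\lambda\,r_B/|B|.\tag{S18}
$$

**Lemma 5.** *Let $\Psi$ be a normalized $N$-particle state, $\bar\rho=\lambda N/L$, and $0<\epsilon\le1$. There are adjacent level-0 blocks $Y,Y'$ and a normalized $N$-particle state $\Psi'$ such that*

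$$
r_Y\le\bar\rho+\epsilon,\qquad r_{Y'}\ge\bar\rho-\epsilon\qquad\text{on the support of }\Psi',\tag{S19}
$$

*and $\langle K\rangle_{\Psi'}\le\langle K\rangle_\Psi+C(1+\bar\rho)\lambda/\epsilon^2$.*

*Proof.* Put $\epsilon_m=2^{-m/4}\epsilon$. Suppose that adjacent blocks $B,B'$ of level $m+1$ satisfy (S19) with tolerance $\epsilon_{m+1}$. Call a block *low* if $r\le\bar\rho+\epsilon_{m+1}$ and *high* if $r\ge\bar\rho-\epsilon_{m+1}$. Every block is at least one of the two.

In each configuration of the support, one half of $B$ is low and one half of $B'$ is high. Walking from the first to the second, we meet a low block followed by a high one. Such a pair also exists at the first step, where we take $B=B'=[0,L]$, because the two halves have mean density $\bar\rho$.

Let $q(s)$ equal one for $s\le\epsilon_{m+1}$, vanish for $s\ge\epsilon_m$, and be linear in between. For each of the at most six ordered adjacent pairs $(Y,Y')$ among the halves, define

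$$
w_{YY'}=q(r_Y-\bar\rho)\,q(\bar\rho-r_{Y'}),\qquad \xi=w/\max(1,|w|),
$$

where $w$ is the vector of these functions. On the support of the current state $\Phi$, some $w_{YY'}$ equals one. Hence $\sum\xi_{YY'}^2=1$ there.

The map $w\mapsto\xi$ is 1-Lipschitz, and $q'\ne0$ only at densities below $\bar\rho+1$. So (S18) gives

$$
\sum|\nabla\xi_{YY'}|^2\le C(1+\bar\rho)\,\lambda\,2^{-m/2}/\epsilon^2 .
$$

The functions $\xi$ are symmetric and depend only on positions. The IMS formula therefore reads

$$
\sum\langle\xi_{YY'}\Phi,K\,\xi_{YY'}\Phi\rangle=\langle\Phi,K\Phi\rangle+\Big\langle\sum|\nabla\xi_{YY'}|^2\Big\rangle_\Phi .
$$

At least one normalized piece has energy no greater than the right side. That piece satisfies (S19) at level $m$ with tolerance $\epsilon_m$. Iterating down to $m=0$ and summing the geometric series proves the lemma. ∎

## IV. Proof of the Theorem

*Part (a).* Lemma 4 gives $|P+E(\ell)/\ell|\le C_0/\ell$ for every integer $\ell$. By Lemma 2, the minimizing scaled densities are bounded independently of $\ell$ and $\lambda$. Lemma 3 then gives

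$$
\limsup_{\lambda\to0}\;\sup_{|\mu|\le\bar\mu}|P-P_0|\le C/\ell .
$$

Let $\ell\to\infty$.

*Part (b).* Take $\bar\mu=|\mu_*|+2$. Choose $\epsilon\le1$ so that $\mathcal I=[\rho_1-2\epsilon,\rho_2+2\epsilon]$ lies in $(\rho_G,\rho_L)$. Let $h>0$ be the minimum over $\mathcal I$ of the difference between $f$ and its convex hull. For every $\mu$,

$$
f(\rho)-\mu\rho\ge-P_0(\mu)+h\qquad(\rho\in\mathcal I).\tag{S20}
$$

Fix an integer $\ell\ge4$ so large that $\rho_L/(10\ell)\le h/4$ and $5\ell h/2\ge2C_0+E_b+1$. Set $L_0=8\ell$.

Let $\Psi$ have $\bar\rho=\lambda N/L\in[\rho_1,\rho_2]$, and apply Lemma 5. The supports of $\theta_Y$ and $\theta_{Y'}$ lie in an interval $I\subset[0,L]$ of length $5\ell$ with integer endpoints. We claim that, for small $\lambda$, every state on $I$ obeying (S19) satisfies

$$
\langle K_I\rangle\ge5\ell\,(-P+h/2).\tag{S21}
$$

It suffices to consider a fixed $N_I$. Suppose that (S21) fails. Then Lemma 2 bounds both $\rho_I=\lambda N_I/|I|$ and $\langle T_I\rangle$ by constants independent of $\lambda$ and $L$.

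Apply (S2) with the unit matrix and $v=\theta_Y/|Y|-1/|I|$. This gives $\langle(r_Y-\rho_I)^2\rangle\le C_\ell\lambda$, and the same holds for $Y'$. For small $\lambda$, (S19) then forces $|\rho_I-\bar\rho|\le2\epsilon$, so $\rho_I\in\mathcal I$.

Lemma 3, Eq. (S20) and part (a) now give

$$
\frac{\langle K_I\rangle}{5\ell}\ge f(\rho_I)-\mu\rho_I-\frac h4-o(1)\ge-P+\frac{3h}4-o(1).
$$

The error $o(1)$ vanishes as $\lambda\to0$, uniformly in $L$, $\mu$ and $\bar\rho$. This contradicts the failure of (S21), so (S21) holds.

Apply (S21) to $\Psi'$ with the particles outside $I$ held fixed, and apply Lemma 4 to the two remaining intervals. By (S1),

$$
\langle K\rangle_{\Psi'}\ge-PL-2C_0+5\ell h/2\ge E(L)+E_b+1 .
$$

For small $\lambda$, the localization cost in Lemma 5 is below one. Therefore $\langle K\rangle_\Psi\ge E(L)+E_b$.

*Part (c).* For bounded $\mu$, the function $P_L(\mu)=-E(L)/L$ is convex and piecewise linear. Its slopes are the values of $\lambda N/L$ in ground states. By (b), none of them lies in $[\rho_1,\rho_2]$ when $|\mu-\mu_*|\le1$.

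The slopes of $P_0$ are at most $\rho_G$ to the left of $\mu_*$ and at least $\rho_L$ to the right. Fix $0<s<1$. By (a) and Lemma 4, for small $\lambda$ and large $L$, the mean slope of $P_L$ is below $\rho_1$ on $[\mu_*-s,\mu_*]$ and above $\rho_2$ on $[\mu_*,\mu_*+s]$.

The slope must therefore jump across all of $[\rho_1,\rho_2]$ at a single point $\mu_L$, with $|\mu_L-\mu_*|\le s$. Hence

$$
P_L(\mu)\ge P_L(\mu_L)+\rho_i\,(\mu-\mu_L),\qquad i=1,2 .
$$

Keep $\lambda$ fixed, and let $L\to\infty$ along a subsequence on which $\mu_L\to\mu_c$. The convergence $P_L\to P$ is uniform by Lemma 4, so these inequalities pass to the limit:

$$
P'(\mu_c-0)\le\rho_1<\rho_2\le P'(\mu_c+0).
$$

This is the kink.

A convex function has at most one kink whose slope interval contains $(\rho_G+\rho_L)/2$ in its interior. So $\mu_c$ does not depend on $s$, or on the choice of an interval $[\rho_1,\rho_2]$ around this midpoint. As $\lambda\to0$, we may take $s$ arbitrarily small and $\rho_1,\rho_2$ arbitrarily close to $\rho_G,\rho_L$. This gives $\mu_c\to\mu_*$, $\limsup P'(\mu_c-0)\le\rho_G$ and $\liminf P'(\mu_c+0)\ge\rho_L$.

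The opposite bounds follow from convexity and (a). For example,

$$
P'(\mu_c+0)\le\frac{P(\mu_c+s)-P(\mu_c)}s\;\longrightarrow\;\frac{P_0(\mu_*+s)-P_0(\mu_*)}s ,
$$

and the last quotient tends to $\rho_L$ as $s\to0$. The bound on $P'(\mu_c-0)$ is obtained in the same way. ∎
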